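# An entropic central limit theorem with optimal rate for Lyapunov–Perron reductions of mean field SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Wang recently showed that the fluctuations of $N$ mean field SPDEs, reduced to their random invariant manifold, converge weakly to a Gaussian process. We prove that the relative entropy between the two laws on path space is $O(1/N)$ when the noise is nondegenerate on the reduced space. This gives the rate $N^{-1/2}$ in total variation and in the Wasserstein distance $W_2$. These rates are optimal, and without nondegeneracy the two laws can be mutually singular. For arbitrary noise we prove quantitative versions of all the limits in their two main theorems. Our hypotheses are weaker: they allow space-time white noise and pointwise nonlinearities, and the gap condition is optimal in a large range of parameters.

## 1. Setting and results

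### 1.1 The system

Let $H=L^2(0,\pi)$ with norm $|\cdot|$. Let $(e_k)$ be the Dirichlet eigenbasis, $\Delta e_k=-k^2e_k$, and let $H^{-1}$ have norm $|u|_{-1}^2=\sum k^{-2}\langle u,e_k\rangle^2$. For independent two-sided cylindrical Wiener processes $W_i$, consider

$$du_i=\Big[\Delta u_i+\frac1N\sum_{j=1}^NB(u_i,u_j)\Big]dt+Q^{1/2}dW_i,\qquad B(u,v)=F(u)+\gamma v+G(v-u).\tag{1}$$

This is the system of [1], with $F=\nabla U$, $G=\gamma\nabla K$, and $\sigma^2$ absorbed into $Q$. A bar denotes the average over particles.

Let $P$ be the orthogonal projection onto $H_c=\operatorname{span}(e_1,\dots,e_d)$, and put

$$A=\Delta+\gamma,\qquad \alpha=\gamma-d^2,\qquad \beta=\max\{-1,\gamma-(d+1)^2\}.$$

We assume $\beta<0$. In [1], $d=\lfloor\sqrt\gamma\rfloor$, so that also $\alpha\ge0$.

**Hypothesis $(A_\theta)$**, where $0<\theta\le1$.

1. $Q$ is bounded, self-adjoint and nonnegative.
2. $F,G:H\to H$ are Lipschitz with constants $L_F,L_G$, and $G$ is odd. As maps from $H$ to $H^{-1}$, they have globally $\theta$-Hölder Fréchet derivatives.
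3. With $\ell=L_F+L_G$, we have $\beta+\ell<(1+\theta)\min\{\alpha-\ell,0\}$.

Fix $T>0$ and let $\mathcal I=(\beta+\ell,\min\{\alpha-\ell,0\})$. For $\eta\in\mathcal I$, let $\mathcal C_\eta$ be the space of continuous $u:(-\infty,T]\to H$ with $\|u\|_\eta=\sup_te^{-\eta t}|u(t)|<\infty$. Set

$$Sh(t)=\int_{-\infty}^te^{(t-r)\Delta}h(r)\,dr,\qquad z_i(t)=\int_{-\infty}^te^{(t-r)\Delta}Q^{1/2}dW_i(r),$$

and let $\mu$ be the law of the path $z_1$. Given $x\in H_c$, Lemma 4 below provides unique solutions in $\mathcal C_\eta$ of

$$u_i^N=z_i+S\Big[\frac1N\sum_jB(u_i^N,u_j^N)\Big],\qquad P\bar u^N(0)=x,\tag{2}$$

$$U_a=a+S\int B(U_a,U_b)\,\mu(db),\qquad P\bar U(0)=x.\tag{3}$$

In (3) the particles are labelled by their noise paths $a$, and $\bar U=\int U_a\,\mu(da)$. The solutions do not depend on $\eta$, because the spaces $\mathcal C_\eta$ are nested.

Equation (2) describes the solutions of (1) that are $O(e^{\eta t})$ as $t\to-\infty$. Their values at time $0$ form the Lyapunov–Perron manifold, which is invariant by uniqueness. The reduced trajectories and their fluctuation are

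$$X^N=P\bar u^N,\qquad X=P\bar U,\qquad Z^N=\sqrt N\,(X^N-X)\qquad\text{on }[0,T].$$

### 1.2 Previous results

The best previous result for this problem is that of Liu, Liu and Wang [1, Theorems 2.1 and 2.2], which builds on a construction of the manifold by Zhao and Wang. They prove $\mathbb E\sup|X^N-X|^2\le C/N$. They also prove weak convergence, without a rate, of $Z^N$, of the backward orbit fluctuations, and of two drift fluctuation fields. They assume that $Q$ is trace class, that $F,G\in C^2(H,H)$ have bounded first and second derivatives, and that

$$8\ell\Big(\frac1{\alpha-\eta}+\frac1{\eta-\beta}\Big)<1\quad\text{for some }\beta<\eta<0\le\alpha .$$

For finite-dimensional particles, rates in the fluctuation theorem are known for finitely many observables at one time. The rate $N^{-1/2}$ for scalar observables is due to Duerinckx [2] and, uniformly in time, to Bernou–Duerinckx [3] and Bourguin–Spiliopoulos [4]. Hao, Zhang and Zhao [5] treat finite-dimensional projections for singular kinetic systems. I know of no earlier entropy or total variation rate for the law of a whole mean field fluctuation path.

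### 1.3 New results

Write $\operatorname{Ent}$, $\operatorname{TV}$ and $W_p$ for relative entropy, total variation and Wasserstein distance between laws. On $C([0,T];H_c)$ we use the supremum norm. Constants may depend on $T$, but never on $N$.

**Theorem 1.** *Assume $(A_1)$ and fix $x\in H_c$. There is a centred Gaussian process $Z$ with the following properties.*

*(a) If $\Sigma=PQP$ is invertible on $H_c$, then on $C([0,T];H_c)$*

$$\operatorname{Ent}(Z^N\,|\,Z)\le \frac CN,\qquad \operatorname{TV}(Z^N,Z)+W_2(Z^N,Z)\le\frac C{\sqrt N}.$$

*In particular, there is a coupling with $\mathbb E\sup_{t\le T}|X^N_t-X_t-N^{-1/2}Z_t|^2\le CN^{-2}$.*

*(b) For every $Q$, we have $W_1(Z^N,Z)\le CN^{-1/4}$.*

Under the hypotheses of [1], $Z$ is necessarily the limit identified there.

The second theorem concerns the manifold itself. Let $\lambda=(x,s,\iota)$ range over a set $\Lambda$, where $x$ lies in a compact box, $s\in[0,T]$ and $\iota\in[0,1]$. Modify the equations as follows.

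- In (2), replace $z_i$ by $z_i(s+\cdot)$ and $x$ by $x+\iota P\bar z(s)$.
- In (3), replace the term $a$ by $a(s+\cdot)$.

The values $\iota=0,1$ correspond to the two parametrisations of the manifold used in [1]. The solutions are now fields on $\mathcal D=\Lambda\times[-T,T]$.

Let $\varphi:H\to E$ be Lipschitz with $\theta$-Hölder derivative, where $E$ is a separable Hilbert space. Define

$$\mathcal Y_i^N=\sqrt N(u_i^N-U_{z_i}),\qquad \bar W^N=\frac1{\sqrt N}\sum_jQ^{1/2}W_j,$$

$$\Gamma^N=\frac1{\sqrt N}\sum_j\big[\varphi(U_{z_j})-\mathbb E\varphi(U_{z_j})\big],\qquad \mathcal R^N=\frac1{\sqrt N}\sum_j\big[\varphi(u_j^N)-\varphi(U_{z_j})\big].$$

Write $O_*(\varepsilon)$ for a field whose supremum over $\mathcal D$ has $L^p$ norm at most $C_p\varepsilon$ for every $p<\infty$.

**Theorem 2.** *Assume $(A_\theta)$.*

*(a) The fields $\mathcal Y^N_i,\Gamma^N,\mathcal R^N$ are $O_*(1)$. There are kernels $\Psi_{ac}$ and $\Psi^\varphi_c$, independent of $N$ and $\mu$-centred in $c$, such that*

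$$\mathcal Y_i^N=\frac1{\sqrt N}\sum_k\Psi_{z_iz_k}+O_*(N^{-\theta/2}),\qquad \mathcal R^N=\frac1{\sqrt N}\sum_k\Psi^\varphi_{z_k}+O_*(N^{-\theta/2}).$$

*(b) For fixed $m$, the field $\Xi^N=(\mathcal Y_1^N,\dots,\mathcal Y^N_m,\Gamma^N,\mathcal R^N,\bar W^N)$ converges in law in $C(\mathcal D;H^m\times E^2\times H^{-1})$, jointly with $z_1,\dots,z_m$. The limit $\Xi$ is centred Gaussian given $z_1,\dots,z_m$, and its last three components are jointly Gaussian. For every functional $g$ with three bounded continuous Fréchet derivatives,*

$$|\mathbb Eg(\Xi^N)-\mathbb Eg(\Xi)|\le C_gN^{-\theta/2}.$$

*If $Q$ is trace class, $H^{-1}$ can be replaced by $H$.*

Take $\varphi=(\mathrm{id},PF)$. The restriction to $\iota=1$, $s=0$, $t\le0$ gives the backward orbit fluctuations of [1, Theorem 2.1]. The restriction to $\iota=t=0$ gives the drift fields of [1, Theorem 2.2]. The restriction to $\iota=s=0$, $t\ge0$ gives $Z^N$.

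The hypotheses of [1] force $8\ell<|\beta|$, so they imply $(A_1)$. Hypothesis $(A_1)$ is weaker in three ways.

- It allows $Q=I$.
- It allows $F(u)=f\circ u$ with $f'$ bounded and Lipschitz, and likewise for $G$, because $L^1\subset H^{-1}$. Such a map is Fréchet differentiable from $H$ to $H$ only if $f$ is affine. Thus [1] covers no nonlinear pointwise reaction term.
- The gap condition is weaker. For $\gamma=d=1$, [1] needs $\ell<1/32$. We need $\ell<1/(2+\theta)$, so Theorem 2 applies, with some $\theta$, whenever $\ell<1/2$.

**Proposition 3 (sharpness).**

*(a) There is a system with smooth coefficients and finite-rank $Q$ for which all three rates in Theorem 1(a) have matching lower bounds.*

*(b) There is such a system satisfying $(A_1)$, with $\Sigma=0$, for which the laws of $Z^N$ and $Z$ are mutually singular for every $N$.*

*(c) If $\alpha\ge|\beta|$, the gap condition reads $\ell<|\beta|$, and for $\ell=|\beta|$ a random invariant graph over $H_c$ need not exist. For $d=\lfloor\sqrt\gamma\rfloor$, this covers all $\gamma\in[d^2+1,(d+1)^2)$.*

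**Methods and credit.** Labelling particles by their noise is Tanaka's idea [6]; see also [7]. Weighted $L^2$ norms were used to obtain sharp gap conditions by Miklavčič [8]; see also [9]. Section 4 combines second order Poincaré inequalities [10, 11, 12] with the representation of a score function as a Gaussian divergence, as in [13]. Second order Poincaré inequalities were applied to mean field systems in [2, 4]. The new point here is that causality provides a right inverse of the Malliavin derivative of the whole path, with bounds independent of the time discretisation.

## 2. The Lyapunov–Perron equation

We have $\|e^{t\Delta}\|_{H\to H}=e^{-t}$ and $\|e^{t\Delta}\|_{H^{-1}\to H}\le(1+t^{-1/2})e^{-t}$. Hence, for $\eta\in\mathcal I$ and $2<p\le\infty$,

$$\|Sh\|_\eta\le\frac{\|h\|_\eta}{1+\eta},\qquad \|Sh\|_\eta\le C_p\|e^{-\eta t}h\|_{L^p(-\infty,T;H^{-1})}.\tag{4}$$

Also, $Sh$ is $\frac12$-Hölder on $[-T,T]$ with constant $C\|h\|_\eta$. Note that $\ell<\eta-\beta\le1+\eta$.

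Let $(I,\nu)$ be a probability space of labels. All families are taken jointly measurable in label and time. Call $H$-valued measurable coefficients $f_a(t,v)$, $g_{ab}(t,v)$ *admissible* if they are respectively $L_F$- and $L_G$-Lipschitz in $v$, if $f_a(t,0)$ is bounded, and if

$$g_{ab}(t,0)=0,\qquad g_{ba}(t,-v)=-g_{ab}(t,v).$$

Suppressing $t$, put $\mathcal N(u)_a=f_a(u_a)+\int g_{ab}(u_b-u_a)\,\nu(db)$. Consider the problem with data $(z,x)$,

$$u_a=z_a+S[\gamma\bar u+\mathcal N(u)_a]\quad(a\in I),\qquad P\bar u(0)=x.\tag{5}$$

This includes (2), (3) and their linearisations. Indeed, $DG$ is even, and difference quotients show that $DF(u)$ and $DG(u)$ map $H$ to $H$ with norms at most $L_F$ and $L_G$.

**Lemma 4.** *Let $\eta\in\mathcal I$, $z_a\in\mathcal C_\eta$ and $\int\|z_a\|_\eta^2\,d\nu<\infty$. Then (5) has a unique solution in the same class. Solutions with data $(z,x)$ and $(z',x')$ satisfy*

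$$\|u_a-u_a'\|_\eta\le C\Big(\|z_a-z_a'\|_\eta+\int\|z_b-z_b'\|_\eta\,\nu(db)+|x-x'|\Big),\tag{6}$$

*where $C$ depends only on $\gamma,d,\ell,\eta,T$.*

*Proof. Step 1: a Hilbert space solution.* Let $\mathcal H=L^2(\nu;H)$. The operator $\mathcal Av=\Delta v+\gamma\bar v$ is self-adjoint and commutes with the orthogonal projection $\mathcal Pv=P\bar v$. We have $\mathcal A\ge\alpha$ on the range of $\mathcal P$, and $\mathcal A\le\beta$ on its kernel.

The map $\mathcal N$ is $\ell$-Lipschitz on $\mathcal H$. To see this, note that $q_{ab}=g_{ab}(v_b-v_a)-g_{ab}(v_b'-v_a')$ is antisymmetric and that $\iint|w_a-w_b|^2\le2\|w\|_{\mathcal H}^2$. Therefore

$$\iint\langle w_a,q_{ab}\rangle=\frac12\iint\langle w_a-w_b,q_{ab}\rangle\le L_G\|w\|_{\mathcal H}\|v-v'\|_{\mathcal H}.$$

Put $v=u-z$ and $h=\gamma\bar z+\mathcal N(v+z)$. For functions of growth $O(e^{\eta t})$, (5) says that $v$ is a mild solution of $\dot v=\mathcal Av+h$ with $\mathcal Pv(0)=x-P\bar z(0)$. On $t\le0$, this is equivalent to

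$$v(t)=e^{tA}(x-P\bar z(0))+\mathcal Kh(t),\tag{7}$$

where

$$\mathcal Kh(t)=\int_0^te^{(t-r)\mathcal A}\mathcal Ph(r)\,dr+\int_{-\infty}^te^{(t-r)\mathcal A}(1-\mathcal P)h(r)\,dr.$$

Choose $\varepsilon>0$ such that $\ell':=\min(\alpha-\eta,\eta-\beta)-\varepsilon>\ell$. Set

$$\chi_\tau(t)=e^{-\eta t-\varepsilon|t-\tau|},\qquad [h]=\sup_{\tau\le0}\|\chi_\tau h\|_{L^2(-\infty,0;\mathcal H)}.$$

After multiplication by $\chi_\tau(t)/\chi_\tau(r)$, each of the two one-sided kernels in $\mathcal K$ has norm at most $e^{-\ell'|t-r|}$. Young's inequality and orthogonality give $[\mathcal Kh]\le[h]/\ell'$. Thus (7) is a contraction for the norm $[\cdot]$.

Cauchy–Schwarz with $\tau=t$ gives $e^{-\eta t}\|\mathcal Kh(t)\|_{\mathcal H}\le C[h]$. Also $[h]\le C\sup_{t\le0}e^{-\eta t}\|h(t)\|_{\mathcal H}$. We obtain a unique continuous $\mathcal H$-valued solution of growth $O(e^{\eta t})$, and

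$$\sup_te^{-\eta t}\|u(t)-u'(t)\|_{\mathcal H}\le C\Big(|x-x'|+\sup_te^{-\eta t}\|z(t)-z'(t)\|_{\mathcal H}\Big).\tag{8}$$

On $[0,T]$ we solve the Lipschitz Cauchy problem, and Gronwall's lemma extends (8).

*Step 2: individual labels.* Freeze $\bar u$ and $u_b$ in (5). By (4), the right side is a contraction in $u_a$ with constant $\ell/(1+\eta)$. This holds both for each label and for $\mathcal H$-valued paths. We therefore get a version of the solution for every $a$, with

$$\|u_a\|_\eta\le C\Big(\|z_a\|_\eta+\sup_t|f_a(t,0)|+\sup_te^{-\eta t}\int|u_b(t)|\,\nu(db)\Big).\tag{9}$$

*Step 3: proof of (6).* Recentring the coefficients at $u'$ preserves admissibility. So we may assume that $u'$, $z'$, $x'$ and $f_a(t,0)$ vanish. Let $M=|x|+\int\|z_b\|_\eta\,d\nu$. The decoupled equation

$$v_a=z_a+S\Big[f_a(v_a)+\int g_{ab}(-v_a)\,\nu(db)\Big]$$

has, by contraction, a solution with $\|v_a\|_\eta\le C\|z_a\|_\eta$. This family solves (5) with data

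$$z_a-S\Big[\gamma\bar v+\int\big(g_{ab}(v_b-v_a)-g_{ab}(-v_a)\big)\nu(db)\Big]\quad\text{and}\quad P\bar v(0).$$

These differ from $(z,x)$ by at most $CM$, uniformly in $a$. By (8), $e^{-\eta t}\|u(t)-v(t)\|_{\mathcal H}\le CM$. The last term in (9) is therefore at most $CM$, which proves (6). ∎

## 3. Proof of Theorem 2

The process $z_1$ is stationary Gaussian, and

$$\mathbb E|z_1(t)-z_1(r)|^2\le\|Q\|\sum_kk^{-2}\big(1-e^{-k^2|t-r|}\big)\le C|t-r|^{1/2}.$$

By Kolmogorov's criterion, the quantity

$$\langle a\rangle=1+\sum_{n\in\mathbb Z}(1+n^2)^{-1}\|a\|_{C^{1/5}([n,n+1];H)}$$

has all moments under $\mu$. We restrict to labels with $\langle a\rangle<\infty$. On kernels, the subscripts $i,j,k$ stand for $z_i,z_j,z_k$.

**Lemma 5.** *Let $h_{abc}$ be a kernel with values in a separable Hilbert space, depending on a parameter in a compact box. Suppose that its $C^\kappa$ norm in the parameter is at most $M(\langle a\rangle\langle b\rangle\langle c\rangle)^q$, and that $\int h_{abc}\,\mu(dc)=0$. Let $\kappa'<\kappa$ and $p<\infty$.*

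*(i) If $h$ does not depend on $b$, then $N^{-1}\sum_kh_{ik}$ has norm at most $CMN^{-1/2}$ in $L^p(\Omega;C^{\kappa'})$.*

*(ii) If $\int h_{abc}\,\mu(db)=0$, then $N^{-2}\sum_{j,k}h_{ijk}$ has norm at most $CM/N$ in that space.*

*Proof.* Fix the parameter. Terms with a repeated index contribute at most $CM/N$. For the others, use Burkholder's inequality $\|\sum d_k\|_p^2\le C_p\sum\|d_k\|_p^2$, valid for Hilbert-valued martingale differences and $p\ge2$. Apply it once in case (i). In case (ii), apply it twice to each of the sums over $j<k$ and $j>k$. The same bounds apply to increments in the parameter, and Kolmogorov's criterion with large $p$ finishes the proof. ∎

**The influence kernel.** By the gap condition we can choose $\eta_0\in\mathcal I$ close to its right endpoint, a small $\kappa\in(0,\theta]$, and $\eta_2$, such that

$$\eta_1:=(1+\kappa)\eta_0\quad\text{satisfies}\quad\beta+\ell<\eta_2<(1+\theta)\eta_1.$$

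Lemma 4 gives

$$\|U_a^\lambda\|_{\eta_0}\le C\langle a\rangle,\qquad\|U_a^\lambda-U_a^{\lambda'}\|_{\eta_0}\le C\langle a\rangle|\lambda-\lambda'|^{1/5}.\tag{10}$$

Let $B_{ab}=B(U_a,U_b)$, and let $B^1_{ab},B^2_{ab}$ be the two partial derivatives of $B$ at this point. For each $c$, Lemma 4 defines $(\Psi_{ac})_a$ by

$$\Psi_{ac}=S\Big[\int K_{abc}\,\mu(db)+B_{ac}-\int B_{ab}\,\mu(db)\Big],\qquad K_{abc}:=B^1_{ab}\Psi_{ac}+B^2_{ab}\Psi_{bc},\tag{11}$$

$$P\int\Psi_{bc}(0)\,\mu(db)=\iota Pc(s)-PU_c(0)+x.\tag{12}$$

It satisfies $\|\Psi_{ac}\|_{\eta_0}\le C\langle c\rangle$. The data in (11) and (12) are centred in $c$, so uniqueness gives $\int\Psi_{ac}\,\mu(dc)=0$.

The derivative of $B:H^2\to H^{-1}$ is bounded and $\theta$-Hölder, hence $\kappa$-Hölder. By (10), changing $\lambda$ to $\lambda'$ in the coefficients $B^1,B^2$ changes $K_{abc}(t)$ in $H^{-1}$ by at most

$$C\langle a\rangle\langle b\rangle\langle c\rangle e^{\eta_1t}|\lambda-\lambda'|^{\kappa/5}.$$

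Now (4) and (6) give

$$\|\Psi^\lambda_{ac}-\Psi_{ac}^{\lambda'}\|_{\eta_1}\le C\langle a\rangle\langle c\rangle|\lambda-\lambda'|^{\kappa/5}.$$

Thus $\Psi_{ac}(t)\in H$ and $K_{abc}(t)\in H^{-1}$ satisfy the Hölder bound of Lemma 5 on $\Lambda$, with $M=Ce^{\eta_1t}$. By the time regularity of $S$, the fields $U_a$ and $\Psi_{ac}$ also satisfy such a bound on $\mathcal D$, with $M=C$.

**Proof of (a).** Put $y_i=N^{-1}\sum_k\Psi_{ik}$ and $\tilde u_i=U_i+y_i$. Define

$$K^\circ_{abc}=K_{abc}-\int K_{ab'c}\,\mu(db'),\qquad\Psi^\circ_{bc}=\Psi_{bc}-\int\Psi_{b'c}\,\mu(db').$$

Both kernels are centred in $b$ and in $c$. Taylor's formula gives

$$\frac1N\sum_jB(\tilde u_i,\tilde u_j)=\frac1N\sum_jB_{ij}+\frac1{N^2}\sum_{j,k}K_{ijk}+\rho_i,$$

$$|\rho_i|_{-1}\le C\Big(|y_i|^{1+\theta}+\frac1N\sum_j|y_j|^{1+\theta}\Big).$$

Combining this with (3), (11) and (12), we find that $\tilde u$ solves the $N$-particle problem with perturbed data:

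$$\tilde u_i=z_i(s+\cdot)-Sr_i+S\Big[\frac1N\sum_jB(\tilde u_i,\tilde u_j)\Big],\qquad r_i=\rho_i+\frac1{N^2}\sum_{j,k}K^\circ_{ijk},$$

$$\frac1N\sum_iP\tilde u_i(0)=x+\iota P\bar z(s)+\frac1{N^2}\sum_{j,k}P\Psi^\circ_{jk}(0).$$

By Lemma 5, the last term is $O_*(1/N)$, and

$$\big\|\sup_\lambda|y_i(t)|\big\|_{L^p}\le CN^{-1/2}e^{\eta_1t},\qquad\big\|\sup_\lambda|r_i(t)|_{-1}\big\|_{L^p}\le CN^{-(1+\theta)/2}e^{(1+\theta)\eta_1t}.$$

Since $\eta_2<(1+\theta)\eta_1$, (4) yields, for $p>2$,

$$\mathbb E\sup_\lambda\|Sr_i\|_{\eta_2}^p\le C\int_{-\infty}^Te^{-p\eta_2t}\,\mathbb E\sup_\lambda|r_i(t)|_{-1}^p\,dt\le CN^{-p(1+\theta)/2}.$$

By (6), $u_i^N-\tilde u_i=O_*(N^{-(1+\theta)/2})$. This is the first expansion.

Next put $\Psi_c^\varphi=\int D\varphi(U_b)\Psi_{bc}\,\mu(db)$. Taylor's formula gives

$$\mathcal R^N=N^{-3/2}\sum_{j,k}D\varphi(U_j)\Psi_{jk}+O_*(N^{-\theta/2}).$$

Lemma 5(ii), applied to $D\varphi(U_b)\Psi_{bc}-\Psi_c^\varphi$, gives the second expansion. The $O_*(1)$ bounds follow from Lemma 5(i).

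**Proof of (b).** By (a), $\Xi^N=N^{-1/2}\sum_{k=m+1}^N\Theta_k+O_*(N^{-\theta/2})$, where

$$\Theta_k=\big((\Psi_{ik})_{i\le m},\ \varphi(U_k)-\mathbb E\varphi(U_k),\ \Psi_k^\varphi,\ Q^{1/2}W_k\big).$$

Condition on $z_1,\dots,z_m$. The $\Theta_k$ are then i.i.d. and centred. The Hilbert space central limit theorem gives convergence at finitely many points of $\mathcal D$. Equicontinuity follows from Lemma 5(i) and the fact that the law of $\bar W^N$ does not depend on $N$. So the sums converge in law to a centred Gaussian field $\Xi$ with the covariance of $\Theta_k$. The law of its last three components does not depend on $z_1,\dots,z_m$.

The conditional third moments of $\|\Theta_k\|$ and $\|\Xi\|$ are bounded by a polynomial in $\langle z_1\rangle,\dots,\langle z_m\rangle$; for $\Xi$, use Lemma 5 and Fatou's lemma. Following Lindeberg, replace the $\Theta_k$ one at a time by independent copies of $\Xi$, and expand $g$ to second order.

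The first and second order terms have equal expectations. For the second order terms, this follows from equality of covariances, since the identity on our function space is a strong limit of finite-rank operators. After averaging over $z_1,\dots,z_m$, each replacement therefore costs $O(N^{-3/2})$. The final sum has the law of $\sqrt{1-m/N}\,\Xi$, which proves (b). ∎

## 4. A dimension-free entropy inequality

For matrices and tensors, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ is the Euclidean norm of the entries.

**Proposition 6.** *Let $\xi$ be standard Gaussian in $\mathbb R^q$. Let $Y:\mathbb R^q\to\mathbb R^n$ be smooth, with bounded derivatives of every positive order, and write $Y=Y(\xi)$. Let $Y'\sim N(0,\mathsf C)$. Suppose that*

$$|\mathbb EY|\le\varepsilon,\qquad\|\operatorname{Cov}Y-\mathsf C\|_{\rm HS}\le\varepsilon,\qquad\sup_{\xi,\xi'}\sum_{a=1}^n\|D^2Y_a(\xi)\,DY(\xi')^*\|_{\rm HS}^2\le\varepsilon^2.\tag{13}$$

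*(i) For $f\in C^2(\mathbb R^n)$ with bounded first and second derivatives,*

$$|\mathbb Ef(Y)-\mathbb Ef(Y')|\le\varepsilon\big(\sup|\nabla f|+\sup\|D^2f\|_{\rm HS}\big).$$

*(ii) Suppose also that $\mathsf C$ is invertible, and that there is a $C^1$ matrix field $R$ with $DY\,R=I$, $\|R\|\le K$ and $\|DR\|_{\rm HS}\le K$. Then*

$$\operatorname{Ent}(Y\,|\,Y')\le\tfrac12\|\mathsf C^{-1}\|(1+6K)^2\varepsilon^2.$$

*Proof.* Take $Y'$ independent of $\xi$. Let $\delta v=\langle\xi,v\rangle-\operatorname{div}v$ be the Gaussian divergence, applied to matrix fields column by column. We use the standard facts [14]

$$\mathbb E[g\,\delta v]=\mathbb E\langle\nabla g,v\rangle,\qquad\mathbb E(\delta v)^2\le\mathbb E|v|^2+\mathbb E\|Dv\|_{\rm HS}^2.$$

Let $\xi'$ be an independent copy of $\xi$, with expectation $\mathbb E'$, and let $\xi_s=s\xi+\sqrt{1-s^2}\,\xi'$. Put

$$V=\int_0^1\mathbb E'DY(\xi_s)^*\,ds,\qquad\mathsf T=DY\,V.$$

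Mehler's formula gives $\delta V=Y-\mathbb EY$, and hence $\mathbb E\mathsf T=\operatorname{Cov}Y$. Moreover,

$$\nabla\mathsf T_{ab}=\int_0^1\mathbb E'\big[D^2Y_a(\xi)\nabla Y_b(\xi_s)+sD^2Y_b(\xi_s)\nabla Y_a(\xi)\big]ds.$$

Let $\mathsf E=\mathsf C-\mathsf T$. By (13) and the Gaussian Poincaré inequality,

$$\|D\mathsf E\|_{\rm HS}\le\tfrac32\varepsilon,\qquad\mathbb E\|\mathsf E\|_{\rm HS}^2\le\varepsilon^2+\tfrac94\varepsilon^2\le4\varepsilon^2.\tag{14}$$

(i) Let $Y^t=\sqrt t\,(Y-\mathbb EY)+\sqrt{1-t}\,Y'$. Integration by parts gives

$$\frac d{dt}\mathbb Ef(Y^t)=-\frac12\mathbb E\langle D^2f(Y^t),\mathsf E\rangle_{\rm HS}.$$

Integrate over $[0,1]$, and use (14) and $|\mathbb EY|\le\varepsilon$.

(ii) The corrected field $V+R\mathsf E$ satisfies $DY(V+R\mathsf E)=\mathsf C$ exactly. Therefore, for test functions $f$,

$$\mathbb E[\mathsf C\nabla f(Y)]=\mathbb E[f(Y)(Y+\rho)],\qquad\rho=\delta(R\mathsf E)-\mathbb EY.\tag{15}$$

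By (14), each of $R\mathsf E$, $(DR)\mathsf E$ and $R\,D\mathsf E$ has $L^2$ Hilbert–Schmidt norm at most $2K\varepsilon$. Hence $\|\rho\|_{L^2}\le(1+6K)\varepsilon$.

For $t>0$, the vector $\hat Y=e^{-t}Y+\sqrt{1-e^{-2t}}\,Y'$ has a smooth positive density $p$ relative to $N(0,\mathsf C)$. Combining (15) with integration by parts in $Y'$ shows that $\hat Y$ satisfies (15) with $e^{-t}\rho$ in place of $\rho$. This means that

$$\mathsf C\nabla\log p(\hat Y)=-e^{-t}\,\mathbb E[\rho\mid\hat Y].$$

Gross's logarithmic Sobolev inequality [15] now gives

$$\operatorname{Ent}(\hat Y\,|\,Y')\le\tfrac12\mathbb E|\mathsf C^{1/2}\nabla\log p(\hat Y)|^2\le\tfrac12\|\mathsf C^{-1}\|\,\mathbb E|\rho|^2.$$

Let $t\to0$ and use lower semicontinuity of relative entropy. ∎

## 5. Proof of Theorem 1

Now $\theta=1$ and $s=\iota=0$. Choose $\eta$ such that both $\eta$ and $2\eta$ lie in $\mathcal I$.

### Step 1. The reduced equation

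Let $\varphi(u)=APu+PF(u)$. This map is Lipschitz with Lipschitz derivative. For $\mathbf z\in\mathcal C_\eta^N$, let $u(\mathbf z)$ solve (2), and set

$$\Phi_t(\mathbf z)=\frac1{\sqrt N}\sum_i\Big[\varphi\big(u_i(\mathbf z)(t)\big)-\int\varphi(U_a(t))\,\mu(da)\Big].$$

Write $Q^{1/2}|_{H_c}=O\Sigma^{1/2}$, where $O:H_c\to H$ is an isometry. Then $w=N^{-1/2}\sum_iO^*W_i$ is a standard Brownian motion in $H_c$. Since $G$ is odd, averaging (1) gives

$$Z_t^N=\Sigma^{1/2}w_t+\int_0^t\Phi_r(z_1,\dots,z_N)\,dr.$$

By Theorem 2(a),

$$\Phi=\Phi^{\rm lin}+O_*(N^{-1/2}),\qquad\Phi^{\rm lin}=\Gamma^N+N^{-1/2}\sum_k\Psi_k^\varphi.\tag{16}$$

The process $Z^{\rm lin}=\Sigma^{1/2}w+\int_0^\cdot\Phi^{\rm lin}$ is a normalised sum of centred i.i.d. terms, so its covariance does not depend on $N$. By Theorem 2, $Z^N$ has bounded moments and converges in law to a centred Gaussian process $Z$. By (16), $Z$ has the covariance of $Z^{\rm lin}$.

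### Step 2. Two derivatives with respect to the noise

For $h\in\mathcal C_\eta^N$, put $\|h\|^2=\sum_i\|h_i\|_\eta^2$. We claim that $\Phi_t$ is Fréchet differentiable and that, uniformly in $\mathbf z$ and $t\in[0,T]$,

$$|D\Phi_t(\mathbf z)h|\le C\|h\|,\qquad|D\Phi_t(\mathbf z')h-D\Phi_t(\mathbf z)h|\le\frac C{\sqrt N}\|h\|\,\|\mathbf z'-\mathbf z\|.\tag{17}$$

Let $v$ solve the linearisation of (2) at $u=u(\mathbf z)$, with data $(h,0)$. By (6), $\|v\|\le C\|h\|$. By Taylor's formula and (4), $u+v$ solves (2) with noise $\mathbf z+h$, up to an error $O(\|h\|^2)$ in $\mathcal C_{2\eta}^N$. Lemma 4 at weight $2\eta$ shows that $v$ is the derivative of $u$. Hence

$$D\Phi_t(\mathbf z)h=N^{-1/2}\sum_iD\varphi(u_i(t))v_i(t),\tag{18}$$

and the first bound follows.

Let $u',v'$ correspond to $\mathbf z'$, and put $d_i=\|u_i'-u_i\|_\eta$. Then $v'-v$ solves the linearised problem at $u$ with data $(S\rho,0)$, where

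$$e^{-2\eta t}|\rho_i(t)|_{-1}\le\frac CN\sum_j(d_i+d_j)\big(\|v_i'\|_\eta+\|v_j'\|_\eta\big).$$

Apply (4) and (6) at weight $2\eta$, sum over $i$, and use Cauchy–Schwarz. Since $\sum d_i^2\le C\|\mathbf z'-\mathbf z\|^2$, we get

$$\sum_i\|v_i'-v_i\|_{2\eta}\le C\|h\|\,\|\mathbf z'-\mathbf z\|.$$

Together with (18), this proves the second bound in (17).

We also have *causality*: by the construction in Lemma 4, $\Phi_t(\mathbf z)$ depends only on $\mathbf z|_{(-\infty,t]}$ when $t\ge0$.

### Step 3. Finite-dimensional approximation

Divide $[0,T]$ into equal intervals of length $\tau$. Let $\mathfrak K\subset L^2(0,T;H_c)$ be the space of functions constant on each interval. Let $n$ be its dimension, $(k_b)_{b\le n}$ an orthonormal basis, and $\Pi$ the orthogonal projection onto it. For a path $y$, let $\partial y\in\mathfrak K$ be the derivative of its piecewise linear interpolation. Put $\mathsf C=\operatorname{Cov}(\partial Z)$.

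Extend the functions $Ok_b$ by zero and complete them to an orthonormal basis $(h_b)$ of $L^2(\mathbb R;H)$. Define

$$\xi_{ib}=\int\langle h_b,dW_i\rangle,\qquad\zeta_b=\mathbb E[\xi_{1b}z_1]=S(Q^{1/2}h_b).$$

For $m\ge n$ and $\xi\in\mathbb R^{N\times m}$, set

$$\mathbf z(\xi)_i=\sum_{b\le m}\xi_{ib}\zeta_b,\qquad J\xi=N^{-1/2}\sum_i\sum_{b\le n}\xi_{ib}k_b.$$

Then $JJ^*=I$. At the Gaussian vector $\xi=(\xi_{ib})$ we have $J\xi=\partial w$ and $\mathbf z(\xi)_i=\mathbb E[z_i\mid\xi]$.

The path $z_i$ is square integrable with values in a separable subspace of $\mathcal C_\eta$. By martingale convergence, $\mathbf z(\xi)_i\to z_i$ in $L^2(\Omega;\mathcal C_\eta)$ as $m\to\infty$. Let $\mathsf g$ be standard Gaussian in $\mathfrak K$. The Cauchy–Schwarz and Jensen inequalities give, respectively,

$$\|\mathbf z(v)\|^2\le|v|^2\,\mathbb E\|z_1\|_\eta^2,\qquad\mathbb E\|\mathbf z(J^*\mathsf g)\|^2=\mathbb E\Big\|\sum_{b\le n}\xi_{1b}\zeta_b\Big\|_\eta^2\le\mathbb E\|z_1\|_\eta^2.\tag{19}$$

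Let $\phi_t$ be the convolution of $\xi\mapsto\Phi_t(\mathbf z(\xi))$ with a smooth probability density supported in the ball of radius $1/m$. Define

$$Y(\xi)=\Sigma^{1/2}J\xi+\Pi\phi(\xi)\in\mathfrak K.$$

By (17), $Y\to\partial Z^N$ in $L^2$ as $m\to\infty$. From now on, constants are independent of $N$, $\tau$ and $m$.

### Step 4. Verification of (13)

Let $r=Y-\partial Z^{\rm lin}$. By (16), $\mathbb E|r|^2\le C/N$ for all sufficiently large $m$. Thus $|\mathbb EY|\le CN^{-1/2}$. Next,

$$\|\mathsf C\|\le2\|\Sigma\|+2\,\mathbb E\int_0^T|\Phi_t^{\rm lin}|^2dt\le C.$$

Cauchy–Schwarz, applied to each coordinate of $r$, gives $\|\operatorname{Cov}(\partial Z^{\rm lin},r)\|_{\rm HS}^2\le\|\mathsf C\|\,\mathbb E|r|^2$. Also $\|\operatorname{Cov}r\|_{\rm HS}\le\mathbb E|r|^2$. Hence

$$\|\operatorname{Cov}Y-\mathsf C\|_{\rm HS}\le CN^{-1/2}.\tag{20}$$

Let $\psi$ be one of the $d$ coordinates of $\phi_t$. By (17) and (19), which survive convolution,

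$$|\nabla\psi|\le C,\qquad|D^2\psi\,v|\le CN^{-1/2}\|\mathbf z(v)\|.$$

Using both parts of (19), we obtain

$$\|D^2\psi\|^2\le C/N,\qquad\|D^2\psi\,J^*\|_{\rm HS}^2=\mathbb E_{\mathsf g}|D^2\psi\,J^*\mathsf g|^2\le C/N.\tag{21}$$

Now $DY^*=J^*\Sigma^{1/2}+D(\Pi\phi)^*$, and Bessel's inequality gives

$$\|D(\Pi\phi)\|_{\rm HS}^2\le\int_0^T\|D\phi_t\|_{\rm HS}^2\,dt\le C.$$

So (21) implies $\|D^2\psi(\xi)DY(\xi')^*\|_{\rm HS}^2\le C/N$ for all $\xi,\xi'$. Since $D^2Y_a=\int_0^T\langle k_a(t),D^2\phi_t\rangle\,dt$, a second use of Bessel's inequality yields

$$\sum_a\|D^2Y_a(\xi)DY(\xi')^*\|_{\rm HS}^2\le\frac CN,\qquad\sum_a\|D^2Y_a\,J^*\|_{\rm HS}^2\le\frac CN.\tag{22}$$

Thus (13) holds with $\varepsilon=CN^{-1/2}$.

### Step 5. A right inverse

Assume that $\Sigma$ is invertible, and let $M=DY\,J^*:\mathfrak K\to\mathfrak K$.

For $k\in\mathfrak K$, we have $\mathbf z(J^*k)_i=N^{-1/2}S(Q^{1/2}Ok)$. This path vanishes at negative times and is bounded on $[0,t]$ by $CN^{-1/2}\int_0^t|k|$. By causality we may stop it at time $t$ before applying (17). This gives

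$$|D\phi_t\,J^*k|\le C\int_0^t|k(r)|\,dr.$$

Write $k(j)$ for the value of $k$ on the $j$th interval. Since $Mk=\Sigma^{1/2}k+\Pi(D\phi\,J^*k)$, we get

$$|k(j)|\le C|(Mk)(j)|+C\tau\sum_{j'\le j}|k(j')|.\tag{23}$$

Take $\tau$ so small that $C\tau\le1/2$. The discrete Gronwall lemma gives $\|k\|_{L^1}\le C\|Mk\|_{L^1}$. Substituting this into (23) gives $\|k\|_{L^2}\le C\|Mk\|_{L^2}$. Hence $\|M^{-1}\|\le C$. The same argument applies to $\mathbb EM$.

The field $R=J^*M^{-1}$ therefore satisfies $DY\,R=I$ and $\|R\|\le C$. By the second bound in (22),

$$\|DR\|_{\rm HS}\le\|M^{-1}\|^2\|DM\|_{\rm HS}\le C.$$

Finally, $\mathbb E[Y\xi^*]=\mathbb E\,DY$ and $J^*J\le I$. Bessel's inequality gives

$$\operatorname{Cov}Y\ge(\mathbb E\,DY)(\mathbb E\,DY)^*\ge(\mathbb EM)(\mathbb EM)^*\ge cI$$

for some $c>0$. Since $\mathsf C$ does not depend on $N$, letting $N\to\infty$ in (20) shows that $\mathsf C\ge cI$.

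### Step 6. Conclusion

(a) Proposition 6(ii) gives $\operatorname{Ent}(Y\,|\,\partial Z)\le C/N$. Talagrand's inequality [16] states that

$$W_2(Y,\partial Z)^2\le2\|\mathsf C\|\operatorname{Ent}(Y\,|\,\partial Z).$$

Apply the map $k\mapsto\int_0^\cdot k$. It does not increase relative entropy, and it is $\sqrt T$-Lipschitz from $\mathfrak K$ to $C([0,T];H_c)$. Let $m\to\infty$ and then $\tau\to0$. The two image laws converge weakly to the laws of $Z^N$ and $Z$. Since $\operatorname{Ent}$ and $W_2$ are jointly lower semicontinuous, both bounds pass to the limit. Pinsker's inequality $\operatorname{TV}^2\le\operatorname{Ent}/2$ completes the proof.

(b) Let $g$ be $1$-Lipschitz on path space. For $\sigma>0$, put

$$f(k)=g\Big(\int_0^\cdot k\Big),\qquad f_\sigma(k)=\mathbb Ef(k+\sigma\mathsf g).$$

Since $\int_0^\cdot\mathsf g$ is an interpolated Brownian motion, $|f-f_\sigma|\le C\sigma$. Also $|\nabla f_\sigma|\le\sqrt T$ and $D^2f_\sigma(k)=\sigma^{-1}\mathbb E[\nabla f(k+\sigma\mathsf g)\otimes\mathsf g]$. Bessel's inequality gives $\|D^2f_\sigma\|_{\rm HS}\le\sqrt T/\sigma$. By Step 4 and Proposition 6(i),

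$$|\mathbb Ef(Y)-\mathbb Ef(\partial Z)|\le C\big(\sigma+N^{-1/2}(1+\sigma^{-1})\big).$$

Take $\sigma=N^{-1/4}$ and pass to the same limits. Kantorovich duality gives the claim. ∎

## 6. Proof of Proposition 3

For (a) and (b), take $\gamma=d=1$, $G=0$, $0<\varepsilon<1/32$, and

$$F(u)=\varepsilon\cos(\langle u,e_2\rangle)\,e_1,\qquad Q=q\,e_1\otimes e_1+e_2\otimes e_2.$$

This system satisfies $(A_1)$, and also the conditions listed in Section 1.2. The coordinates $y_i=\langle u_i^N,e_2\rangle$ form the stationary solution of

$$dy_i=(-4y_i+\bar y)\,dt+d\langle W_i,e_2\rangle.$$

They are centred Gaussian, with variance

$$\frac18\Big(1-\frac1N\Big)+\frac1{6N}=\frac18+\frac1{24N}.$$

The limiting coordinate $y=\langle z_1,e_2\rangle$ has variance $1/8$. Identifying $H_c$ with $\mathbb R$, we have

$$\Phi_t=\varepsilon N^{-1/2}\sum_i\big(\cos y_i(t)-e^{-1/16}\big).$$

**(a)** Let $q=1$. Then $\mathbb EZ_T=0$, whereas

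$$|\mathbb EZ_T^N|=\varepsilon T\sqrt N\,e^{-1/16}\big(1-e^{-1/(48N)}\big)\ge cN^{-1/2}.$$

So $W_2\ge W_1\ge cN^{-1/2}$.

Let $p_N$ and $p$ be the densities of $Z_T^N$ and $Z_T$. Theorem 1 gives $\int(\sqrt{p_N}-\sqrt p)^2\le C/N$, and the fourth moments are bounded. Split the integral $\int v\,(p_N-p)(v)\,dv$ at $|v|=L$ and apply Cauchy–Schwarz to the tail. This gives

$$cN^{-1/2}\le2L\operatorname{TV}(Z^N,Z)+CN^{-1/2}/L.$$

For a large fixed $L$ we get $\operatorname{TV}\ge c'N^{-1/2}$. Pinsker's inequality then gives $\operatorname{Ent}\ge c''/N$.

**(b)** Let $q=0$. Then $Z^N$ is $C^1$, and its derivative $\Phi$ has quadratic variation

$$\varepsilon^2\int_0^t\frac1N\sum_i\sin^2y_i(r)\,dr.$$

By (11), $\langle\Psi_{bc},e_2\rangle$ does not depend on $b$. Since $\mathbb E\sin y(t)=0$, it follows that $\Psi^\varphi=0$. Hence $\dot Z$ is the centred Gaussian process with the covariance of $\varepsilon\cos y$.

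Itô's formula writes $\cos y$ as an absolutely continuous process plus a martingale of variance $t\,\mathbb E\sin^2y(0)$. Pass to the centred Gaussian pair with the same joint covariance. This represents $\dot Z$ as an absolutely continuous process plus a Brownian motion. Its quadratic variation is therefore $\varepsilon^2t\,\mathbb E\sin^2y(0)$.

The vector $(y_i(0))_{i\le N}$ has a density, so $N^{-1}\sum_i\sin^2y_i(0)\ne\mathbb E\sin^2y(0)$ almost surely. The two quadratic variations thus differ almost surely for small $t$. Both are almost sure limits along a common subsequence of dyadic partitions. Hence the two path laws are mutually singular.

**(c)** The gap condition always implies $\ell<|\beta|$. Conversely, if $\ell<|\beta|\le\alpha$, its right side is zero and it holds.

Now take $F(u)=|\beta|u$, $G=0$, $Q=I$ and $N\ge2$. The process $P\bar u$ solves a closed linear equation with positive definite drift matrix $A+|\beta|$. This equation has a stationary solution, obtained by integrating the noise over the future. A random invariant graph over $H_c$ would lift it to a stationary solution of (1).

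However, $\langle u_1-u_2,e_1\rangle$ has zero drift if $\beta=-1$, and $\langle\bar u,e_{d+1}\rangle$ has zero drift otherwise. The increments of this coordinate over $[0,t]$ are nondegenerate Brownian increments. They are not tight as $t\to\infty$, which contradicts stationarity. ∎

**Scope.** The results are for a fixed time horizon, so they do not replace the uniform-in-time scalar bounds of [3, 4]. I do not claim that the exponent $1/4$ in Theorem 1(b) is optimal, nor that the gap condition is optimal when $\alpha<|\beta|$.
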